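\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tf}{\tilde f}

\begin{document}

\title[Computing the fixed point subgroup]{A short proof that a basis of the fixed point subgroup of an automorphism of a free group is efficiently computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bogopolski and Maslakova that a basis
of $\Fix(\varphi)$ can be efficiently computed for every automorphism
$\varphi$ of a free group of finite rank. The proof uses only ordinary
relative train tracks and elementary linear algebra.
\end{abstract}

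\maketitle
\tableofcontents

\section{Introduction}

Let $F_n$ be the free group with basis $a_1,\dots,a_n$, where $n\geqslant 1$.
An automorphism $\varphi$ of $F_n$ has the {\it fixed point subgroup}
$$\Fix(\varphi)=\{w\in F_n\mid \varphi(w)=w\}.$$
Gersten~\cite{Ge}, Cooper~\cite{Co}, and Goldstein and Turner~\cite{GT} showed
that this subgroup is finitely generated. Bestvina and Handel~\cite{BH}
introduced relative train tracks and proved that its rank is at most $n$.
These results left open the following problem.

\medskip
{\bf Problem A.} Given the words $\varphi(a_1),\dots,\varphi(a_n)$, compute
words which form a basis of $\Fix(\varphi)$.
\medskip

Cohen and Lustig~\cite{CL} treated positive automorphisms, and
Turner~\cite{Tu} treated a class of irreducible ones. After an incomplete
solution by Maslakova~\cite{Mas}, the general case was settled by Bogopolski
and Maslakova~\cite{BM}.

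\begin{thm}\label{main}
A basis of $\Fix(\varphi)$ can be computed from an automorphism $\varphi$ of
$F_n$ by an efficient algorithm.
\end{thm}

The word {\it efficient} has the meaning given to it in~\cite{BM}: a recursive
bound for the running time can be written down, and neither parallel
enumerations nor diagonalization are used.

We know of two proofs of this theorem. The one in~\cite{BM} computes all
cancelation areas of a relative train track and analyzes the rays in an
infinite graph. It also relies on Brinkmann's solution~\cite{Br} of the orbit
problem $\varphi^j(u)=v$, which needs its own algorithmic refinement of
relative train tracks. Feighn and Handel~\cite[Proposition~9.10]{FH} deduce the
computability of $\Fix(\varphi)$ from their algorithm for constructing
completely split relative train tracks (CTs). Note that for two arbitrary
homomorphisms of free groups the equalizer cannot be computed, by a recent
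result of Carvalho~\cite{Ca}.

The proof below needs no Nielsen paths, no cancelation areas, no improved
relative train tracks or CTs, and no result of~\cite{Br}. Apart from standard
facts on folding and free groups, we quote one theorem: the Bestvina--Handel
algorithm (Theorem~\ref{rtt}), from which both earlier proofs also start.
Theorem~\ref{main} follows at once from the next estimate.

\begin{thm}\label{convex}
Let $f:\Gamma\to\Gamma$ be a relative train track, subdivided as in
Section~\ref{s:rtt}, and let $\tf$ be any lift of $f$ to the universal cover.
Let $K\geqslant 1$ be an integer. If $\tf$ moves each of two vertices $p,q$ by
at most $K$, then it moves every vertex of the segment $[p,q]$ by at most
$B(K)$.
\end{thm}

Here $B(K)$ is a primitive recursive function of $K$, the number of edges of
$\Gamma$, and the maximal length of the image of an edge. It is written down in
(\ref{eqU}), (\ref{eqR}) and (\ref{eqB}).

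Several ideas in the proof are borrowed. The graph in Section~\ref{s:end} is a
finite part of the graph of Goldstein and Turner~\cite{GT}, and our runs follow
its preferred directions, as in~\cite{CL,Tu,BM}. Induction on the height and on
the number of illegal turns is used in~\cite[Section~3]{Br} and in~\cite{BM}.
In~\cite[Section~4]{Br}, Brinkmann proves a computable growth estimate for
orbits of paths and uses it to bound the lower subpaths of Nielsen paths. Our
Proposition~\ref{orbit} is an estimate of this kind and plays a similar role.
Its proof uses no train tracks. It combines the Magnus expansion~\cite{Ma},
Minkowski's congruence modulo~$3$, and an eigenvalue estimate in the spirit of
Kannan and Lipton~\cite{KL}. The qualitative fact that triviality on homology
modulo $3$ turns periodic elements into fixed ones is known,
see~\cite{HM,Gu}. As far as we know, this proof of Proposition~\ref{orbit} and
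the pigeonhole argument of Section~\ref{s:key} are new.

\section{Preliminaries}\label{s:prel}

Let $\Gamma$ be a finite connected graph with $e$ unoriented edges. All paths
are edge paths. For a path $\tau$ we write $l(\tau)$ for its length,
$\bar\tau$ for its inverse, and $[\tau]$ for its reduced form. Let
$f:\Gamma\to\Gamma$ be a homotopy equivalence which takes vertices to vertices
and edges to nontrivial reduced paths of length at most $L$, where
$L\geqslant2$.

Let $T$ be the universal cover of $\Gamma$ with its path metric $d$, and let
$\tf:T\to T$ be a lift of $f$. For a vertex $x$ of $T$, let $\mu(x)$ be the
projection of the segment $[x,\tf x]$ to $\Gamma$. The {\it displacement} of
$x$ is
$$D(x)=d(x,\tf x)=l(\mu(x)).$$
If a path from $x$ to $x'$ projects to $\alpha$, then
\begin{equation}\label{move}
\mu(x')=[\bar\alpha\,\mu(x)f(\alpha)].
\end{equation}
Hence the displacements of adjacent vertices differ by at most $L+1$, and
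\begin{equation}\label{grow}
D(x')\leqslant L\cdot D(x)\quad\text{for every vertex } x'\in[x,\tf x].
\end{equation}

We put $C=eL^e$. The next lemma is the bounded cancelation lemma~\cite{Co},
with the usual proof by folding (see~\cite{BFH}).

\begin{lem}\label{bcc}
Let $p,q$ be vertices of $T$ and let $x$ be a vertex of $[p,q]$.
\begin{enumerate}
\item For $1\leqslant k\leqslant e$, the vertex $\tf^kx$ is within $C$ of
$[\tf^kp,\tf^kq]$.
\item If $D(p),D(q)\leqslant K$, then $\tf x$ is within $C+K$ of $[p,q]$, and
$\tf^ex$ is within $C(K+1)$ of $[p,q]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Subdivide the domain of $f^k$ into at most $C$ edges so that $f^k$ takes
edges to edges. By~\cite{St}, $f^k$ is then a composition of at most $C$ folds
and an immersion. Since $f^k$ is injective on $\pi_1$, the folds are homotopy
equivalences. On universal covers, such a fold does not increase distances, and
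it maps each segment into the $1$-neighborhood of the segment joining the
images of its endpoints. The immersion lifts to an isometric embedding. Adding
up the errors gives (1).

(2) Neighborhoods of $[p,q]$ are convex, and $\tf^e$ moves $p$ and $q$ by at
most $K(1+L+\dots+L^{e-1})\leqslant KC$. Now apply (1).
\end{proof}

\section{Sketch of the proof}

{\bf A.} A fixed element of $\varphi$ gives a segment in $T$ whose endpoints
have a known displacement. By Theorem~\ref{convex}, only finitely many known
paths $\mu(x)$ can occur along it. They are the vertices of a finite graph
whose fundamental group is $\Fix(\varphi)$ (Section~\ref{s:end}).

\medskip
{\bf B.} Where the displacement along a segment is large, $\tf$ pushes all
vertices in one direction. In this direction $\mu(x)$ changes like a queue: an
edge is removed from the front, and its image is appended at the back. We must
show that a queue which is short at the beginning and at the end is never very
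long (Section~\ref{s:runs}).

\medskip
{\bf C.} The number of edges of the top stratum in the queue is easy to bound.
The lower paths between these edges are simply replaced by their images, except
when two of them merge, and this happens a bounded number of times. By
Section~\ref{s:orbits}, a lower path which has grown long never becomes short
again under iteration. We replace each such path by a symbol $*$. What remains
is a deterministic process with boundedly many states. So the next merger comes
soon or never, and if it never comes, then no $*$ can be present, because the
queue is short at the end (Section~\ref{s:key}).

\section{Relative train tracks}\label{s:rtt}

A {\it turn} is a pair of oriented edges with the same initial vertex. Let
$Df(E)$ be the first edge of $f(E)$. A turn $\{E,E'\}$ is {\it legal} if
$Df^i(E)\neq Df^i(E')$ for all $i\geqslant0$, and {\it illegal} otherwise. A
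path which has $EE'$ as a subpath contains the turn $\{\bar E,E'\}$.

Let $\varnothing=G_0\subset G_1\subset\dots$ be a filtration of $\Gamma$ by
$f$-invariant subgraphs. The edges of $G_r$ outside $G_{r-1}$ are the
{\it $r$-edges}. They form the {\it stratum} $H_r$, and a turn of two $r$-edges
is an {\it $r$-turn}. The transition matrix of $H_r$ counts the occurrences of
$r$-edges, in either direction, in the images of $r$-edges. The stratum is
{\it zero} if this matrix is zero, {\it polynomial} if it is an irreducible
permutation matrix, and {\it exponential} if it is irreducible with
Perron--Frobenius eigenvalue greater than~$1$.

\begin{defn}
The map $f$ is a {\it relative train track} if it has a filtration in which
each stratum is of one of these three types, and each exponential stratum $H_r$
has the following properties.
\begin{enumerate}
\item[(i)] $Df$ takes $r$-edges to $r$-edges.
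\item[(ii)] If $b$ is a nontrivial reduced path in $G_{r-1}$ with endpoints in
$H_r$, then $[f(b)]$ is nontrivial.
\item[(iii)] If a path in $H_r$ has no illegal turns, then its image has no
illegal $r$-turns.
\end{enumerate}
\end{defn}

\begin{thm}[Bestvina and Handel {\cite[Theorem~5.12]{BH}}; for the algorithm
see {\cite[Theorem~2.2]{FH}}]\label{rtt}
From an automorphism $\varphi$ of $F_n$ one can efficiently construct a
relative train track $f:\Gamma\to\Gamma$, a vertex $v$, and an isomorphism
$\iota:F_n\to\pi_1(\Gamma,v)$ under which $f$ induces the outer class of
$\varphi$.
\end{thm}

\begin{rmk}
As in~\cite{BM}, we take this theorem from the literature. We recall why its
running time has a bound that can be written down. The algorithm repeats one
pass, made of explicit subdivisions, folds and collapses. Each pass but the
last lowers lexicographically a list of at most $3n-3$ Perron--Frobenius
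eigenvalues of integer matrices of size at most $3n-3$. Only finitely many such
eigenvalues lie below any bound, so we may replace each one by its position
among them. Let $s$ be the size of the data plus the time spent so far. Let
$h_0(s)$ be an increasing bound for these positions and for the value of $s$
after one more pass. Define $h_{k+1}(s)$ by applying $h_k$ to $s$ repeatedly,
$h_0(s)+1$ times. Then $h_{3n-3}$ bounds the total time.
\end{rmk}

{\bf A. Subdivision.} Let $H_r$ be polynomial. For each $r$-edge $E$ we have
$f(E)=u\,\sigma(E)\,u'$, where $\sigma$ permutes the $r$-edges and $u,u'$ are
trivial or lie in $G_{r-1}$. Cut each $r$-edge into three edges,
$E=E^-E^0E^+$, and reparametrize $f$ so that
$$f(E^-)=u\,\sigma(E)^-,\qquad f(E^0)=\sigma(E)^0,\qquad
f(E^+)=\sigma(E)^+u'.$$
Replace $H_r$ by two strata. The lower one consists of the outer thirds, and we
call it a {\it whisker stratum}. The upper one consists of the middle thirds,
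and we call it a {\it permutation stratum}.

The map $f$ permutes the new vertices of $H_r$ and takes old vertices to old
vertices. The permutation stratum obviously satisfies (i) and (iii). It also
satisfies (ii). Indeed, if $b$ has distinct endpoints, then so does $f(b)$, and
if $b$ is closed, then we use the injectivity of $f$ on $\pi_1$.

We do this for all polynomial strata. The exponential strata are not affected.
From now on $\Gamma$, $f$, $e$, $L$ and the filtration refer to the subdivided
map. Exponential and permutation strata are called {\it essential}. They all
satisfy (i)--(iii).

\medskip
{\bf B. Blocks.} Fix an essential stratum $H_r$. A {\it connector} is a
nontrivial reduced path in $G_{r-1}$ with endpoints in $H_r$. A {\it block} is
an $r$-edge or a connector. A {\it chain} is a sequence of blocks, each
starting where the previous one ends. Two consecutive blocks of a chain form a
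{\it joint}. A joint is {\it good} if exactly one of its blocks is a connector,
or if both are $r$-edges and the turn between them is legal. All other joints
are {\it bad}.

A reduced path in $G_r$ with endpoints in $H_r$ can be written in exactly one
way as a chain with no two consecutive connectors. We identify the path with
this chain. Its bad joints are its illegal $r$-turns.

\begin{lem}\label{blocks}
\begin{enumerate}
\item If $b$ is a connector, then so is $[f(b)]$. If $E$ is an $r$-edge, then
$f(E)$ begins and ends with $r$-edges and has no bad joints.
\item If blocks $\tau,\tau'$ form a good joint, then so do the last block of
$[f(\tau)]$ and the first block of $[f(\tau')]$.
\item Let $H_r$ be exponential. If a chain $\beta$ has no bad joints and
contains $k$ $r$-edges, then $[f^e(\beta)]$ has no bad joints and contains at
least $2k$ $r$-edges.
\end{enumerate}
\end{lem}

\begin{proof}
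By (i), $f$ takes vertices of $H_r$ to vertices of $H_r$. So (1) follows from
(i)--(iii). Statement (2) follows from (1), since $Df$ takes legal turns to
legal turns.

By (1) and (2), iterating $f$ on $\beta$ creates no bad joints and cancels no
$r$-edges. The image of each $r$-edge contains an $r$-edge, and the image of
some $r$-edge $E'$ contains at least two. By irreducibility, each $r$-edge is
mapped over $E'$ by $f^i$ for some $0\leqslant i<e$. This proves (3).
\end{proof}

\section{Orbits of paths}\label{s:orbits}

This section does not use train tracks. Vectors carry the $\ell^1$-norm and
matrices carry the corresponding operator norm.

\begin{lem}\label{matrix}
Let $m\geqslant2$ and $j\geqslant 1$. Let $A$ be an integer square matrix of
size at most $m$ with $A\equiv I \pmod 3$, let $\zeta$ be a nonzero integer
vector, and put $\Sigma=I+A+\dots+A^{j-1}$. If
$\|A\|,\|\zeta\|,\|\Sigma\zeta\|\leqslant m$, then $j\leqslant 3m^{m^2+1}$.
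\end{lem}

\begin{proof}
Let $W$ be the rational span of the vectors $A^i\zeta$, $i\geqslant0$. It has a
basis $\zeta,A\zeta,\dots,A^{t-1}\zeta$ with $1\leqslant t\leqslant m$. These
vectors and their images $\Sigma A^i\zeta=A^i\Sigma\zeta$ are integral and have
norm at most $m^m$. Choose $t$ coordinates in which the basis has nonzero
determinant. By Cramer's rule, the entries of the matrix of $\Sigma|_W$ in this
basis have modulus at most $m^{m^2}$. So the eigenvalues of $\Sigma|_W$ have
modulus at most $m^{m^2+1}$.

Write $A=I+3A'$. Since $A'$ preserves the lattice of integer vectors in $W$,
the determinant of $A'|_W$ is an integer. Hence $A'|_W$ has an eigenvalue which
is $0$ or has modulus at least $1$. Thus $A|_W$ has an eigenvalue $\lambda$
with $\lambda=1$ or $|\lambda|\geqslant2$. The eigenvalue
$1+\lambda+\dots+\lambda^{j-1}$ of $\Sigma|_W$ equals $j$ in the first case. In
the second case its modulus is at least
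$$\frac{|\lambda|^j-1}{|\lambda|+1}\geqslant\frac{2^j-1}{3}\geqslant\frac j3.
\qedhere$$
\end{proof}

\begin{lem}\label{magnus}
Let $k\geqslant2$ and $j\geqslant1$. Let $F$ be a free group with a basis of at
most $k$ elements, let $\psi$ be an automorphism acting trivially on
$H_1(F;\Z/3)$, and let $1\neq z\in F$. Suppose that the $\psi$-images of the
basis elements, the element $z$, and the element
$$z_j=z\,\psi(z)\cdots\psi^{j-1}(z)$$
all have length at most $k$. Then $j\leqslant3m^{m^2+1}$, where $m=k^k$.
\end{lem}

\begin{proof}
Let $\mathcal M$ be the Magnus homomorphism, which sends the basis element
$a_i$ to the power series $1+X_i$ in noncommuting variables over $\Z$. Write
$z=a_{i_1}^{n_1}\cdots a_{i_t}^{n_t}$ with nonzero exponents and distinct
adjacent indices. The coefficient of $X_{i_1}\cdots X_{i_t}$ in $\mathcal M(z)$
is $n_1\cdots n_t\neq0$. Hence
$$\mathcal M(z)=1+\zeta+\text{terms of higher degree},$$
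where $\zeta\neq0$ is homogeneous of some degree $c$ with
$1\leqslant c\leqslant k$.

The substitution $X_i\mapsto \mathcal M(\psi(a_i))-1$ turns $\mathcal M(w)$
into $\mathcal M(\psi(w))$. On a leading term of degree $c$ it acts by the
$c$-th tensor power $A$ of the matrix of $\psi$ on $H_1(F;\Z)$. Therefore
$$\mathcal M(z_j)=1+(I+A+\dots+A^{j-1})\zeta+\text{terms of higher degree}.$$
We have $A\equiv I\pmod3$, and the size and the norm of $A$ are at most $k^c$.
If $w$ has length at most $k$, then the norm of the degree $c$ part of
$\mathcal M(w)$ is at most the coefficient of $X^c$ in $(1-X)^{-k}$, which is
$\binom{k+c-1}{c}\leqslant k^c$. Now apply Lemma~\ref{matrix}.
\end{proof}

For an integer $K\geqslant1$ we put
\begin{equation}\label{eqU}
\begin{gathered}
P=(3^e)!,\qquad k=2eKL^{2P},\qquad m=k^k,\\
J=P\,(3m^{m^2+1}+2),\qquad U(K)=KL^J.
\end{gathered}
\end{equation}

\begin{prop}\label{orbit}
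Let $\rho$ be a path in $\Gamma$. If $l(\rho)\leqslant K$ and
$l([f^j(\rho)])\leqslant K$, then $l([f^i(\rho)])\leqslant U(K)$ for all
$0\leqslant i\leqslant j$.
\end{prop}

\begin{proof}
This is clear for $j\leqslant J$, so let $j>J$. Put $g=f^P$. The vertex set of
$\Gamma$ and the group $H_1(\Gamma;\Z/3)$ have at most $3^e$ elements each, and
the $P$-th power of any self-map of such a set is idempotent. So $g$ acts
trivially on $H_1(\Gamma;\Z/3)$ and fixes the endpoints of $\rho'=[g(\rho)]$.

Let $y$ be the terminal vertex of $\rho'$, let $\psi$ be the automorphism of
$\pi_1(\Gamma,y)$ induced by $g$, and let $z=[\bar\rho'g(\rho')]$. Choose $j'$
with $j\leqslant P(j'+1)<j+P$. Then $j'>3m^{m^2+1}$, and the product
$z\psi(z)\cdots\psi^{j'-1}(z)$ telescopes to $[\bar\rho'g^{j'}(\rho')]$. This
loop has length at most $2KL^P$, and $z$ has length at most $2KL^{2P}$.

Use the basis of $\pi_1(\Gamma,y)$ given by a maximal tree. It consists of at
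most $e$ loops of length at most $2e$, and the word length of any loop is at
most its length in $\Gamma$. So all the lengths in Lemma~\ref{magnus} are at
most $k$, and that lemma forces $z=1$. Hence $[g(\rho')]=\rho'$, and every path
$[f^i(\rho)]$ already occurs for some $i<2P\leqslant J$.
\end{proof}

\section{Runs}\label{s:runs}

\begin{defn}
A {\it run} is a segment of $T$ with consecutive vertices $x_0,\dots,x_N$ such
that $D(x_i)>L+1$ for all $i$, and $x_{i+1}\in[x_i,\tf x_i]$ for all $i<N$. It
is a {\it $K$-run} if $D(x_0),D(x_N)\leqslant K$.
\end{defn}

\begin{lem}\label{reduce}
Let $D(p),D(q)\leqslant K$. Each vertex of $[p,q]$ with displacement greater
than $K'=K+C+L+1$ lies on a $(K'+L+1)$-run.
\end{lem}

\begin{proof}
For a vertex $x$ of $[p,q]$, let $\pi(x)$ be the point of $[p,q]$ nearest to
$\tf x$. If $D(x)>K'$, then $d(x,\pi(x))>L+1$ by Lemma~\ref{bcc}(2). When $x$
moves by one edge, $\pi(x)$ moves by at most $L$. So on a maximal subsegment
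whose vertices have displacement greater than $K'$, the point $\pi(x)$ is
always on the same side of $x$. Oriented towards this side, the subsegment is a
run. Each of its endpoints has a neighbor with displacement at most $K'$.
\end{proof}

The {\it height} of a vertex $x$ with $D(x)>0$ is the least $r$ such that
$\mu(x)\subset G_r$. By (\ref{move}), the height does not increase along a run.
In particular, a run starting at height $r$ projects into $G_r$.

\begin{lem}\label{follow}
Suppose that $\mu(x)=\alpha E\beta\subset G_r$, where $E$ is an $r$-edge and
$f(\alpha)$ contains no $r$-edges. Let $\alpha=\alpha'\alpha''$, and let $x'$
be the vertex of $[x,\tf x]$ at the end of $\alpha'$. Then $\mu(x')$ begins
with $\alpha''E$. Hence a run through $x$ goes on along $\alpha E$, unless it
ends earlier.
\end{lem}

\begin{proof}
We have $\mu(x')=[\alpha''E\beta f(\alpha')]$, and $f(\alpha')$ cannot cancel
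$E$.
\end{proof}

\begin{defn}
A vertex $x$ of height $r$ is {\it prepared} if $H_r$ is essential and $x$
projects into $H_r$. Then $\mu(x)$ is a chain $\tau_1\cdots\tau_m$. The
{\it weight} $w(x)$ is the number of bad joints in the chain
$\tau_1\cdots\tau_m\,[f(\tau_1)]$, where no reduction is performed between
$\tau_m$ and $[f(\tau_1)]$.
\end{defn}

By Lemma~\ref{blocks}(1), we have $w(x)\leqslant m\leqslant D(x)$.

\begin{lem}\label{prepare}
Let $x_0,\dots,x_N$ be a $K$-run with $x_0$ of height $r$. There is an $i$ such
that $D\leqslant LK$ on $[x_0,x_i]$, and either $i=N$, or $x_i$ has height less
than $r$, or $x_i$ is prepared of height $r$.
\end{lem}

\begin{proof}
In each case we find $x_i$ in $[x_0,\tf x_0]$, so the estimate follows from
(\ref{grow}). If the run ends before the indicated vertex, we take $i=N$.

If $H_r$ is essential, write $\mu(x_0)=\alpha E\beta$ with $E$ the first
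$r$-edge. By Lemma~\ref{follow}, the run reaches the end of $\alpha$, which is
prepared of height $r$.

If $H_r$ is zero, write $\mu(x_0)=\alpha E\beta$ with $E$ the last $r$-edge. By
Lemma~\ref{follow}, the run reaches the end of $\alpha E$. There $\mu$ equals
$[\beta f(\alpha E)]$, which has no $r$-edges.

Let $H_r$ be a whisker stratum. Its new vertices have valence one in $G_r$. So
a reduced path in $G_r$ contains an $r$-edge only if one of its endpoints is
such a vertex. Moreover, $f(u)$ is such a vertex only if $u$ is. Thus $x_0$
projects to a new vertex of $H_r$. Then $x_1$ projects to an old vertex, and so
its height is less than $r$.
\end{proof}

\section{Runs in an essential stratum}\label{s:key}

For an integer $K\geqslant1$ we put
\begin{equation}\label{eqR}
\begin{gathered}
K_1=LK+C,\qquad Q=7C(K+1)^2,\\
M=(2e+2)^{Q\,U(K_1)},\qquad R(K)=KL^M.
\end{gathered}
\end{equation}

\begin{prop}\label{key}
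Let $x_0,\dots,x_N$ be a $K$-run with $x_0$ prepared of height~$r$. There is an
$i$ such that $D\leqslant R(K)$ on $[x_0,x_i]$, and either $i=N$, or $x_i$ has
height less than $r$, or $x_i$ is prepared of height $r$ with $w(x_i)<w(x_0)$.
\end{prop}

\begin{proof}
We move along the run block by block. Put $y_0=x_0$. As long as $y_t$ is a
vertex of the run other than $x_N$ and has height $r$, it is prepared, and we
let $y_{t+1}$ be the end of the first block of $[y_t,\tf y_t]$. By
Lemma~\ref{follow}, the run goes on along this block unless it ends earlier. We
obtain vertices $y_0,\dots,y_\ell$, of which only the last can lie beyond
$x_N$. Put $\nu_t=\mu(y_t)$.

For $t<\ell$, the passage from $\nu_t$ to $\nu_{t+1}$ is called {\it step $t$}.
Write $\nu_t=\tau_1\cdots\tau_m$. Since $\nu_t$ contains an $r$-edge and is
longer than $L+1$, we have $m\geqslant2$. The path $\nu_{t+1}$ is obtained from
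the chain $\tau_2\cdots\tau_m\,[f(\tau_1)]$ in two stages.
\begin{itemize}
\item Cancel adjacent mutually inverse blocks as long as possible.
\item If two connectors are now adjacent, replace them by their reduced
product, which is a connector. We call this a {\it merger}.
\end{itemize}
The block $\tau_2$ is not canceled. Indeed, if $\tau_1$ is a connector, then
$\tau_2$ is an $r$-edge, and if $\tau_1$ is an $r$-edge, then
$\tau_2\cdots\tau_m$ is longer than $f(\tau_1)$.

\medskip
{\bf Claim 1.} {\it If $y_{t+1}$ has height $r$, then
$w(y_{t+1})\leqslant w(y_t)$. The inequality is strict if step $t$ has a
merger.}
\medskip

By Lemma~\ref{blocks}, the chain
$\tau_2\cdots\tau_m\,[f(\tau_1)]\,[f(\tau_2)]$ has at most $w(y_t)$ bad joints.
Perform the operations of step $t$ inside this chain. A cancelation replaces
three joints, of which the middle one is bad, by a single joint. So it does not
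increase the number of bad joints. A merger removes one bad joint and leaves
each of the others good or bad as before.

The resulting chain is $\nu_{t+1}[f(\tau_2)]$. Either the first block of
$\nu_{t+1}$ is $\tau_2$, or both it and $\tau_2$ are connectors. In both cases
this chain has exactly $w(y_{t+1})$ bad joints.

\medskip
{\bf Claim 2.} {\it For $t<\ell$, the chain $\nu_t$ has at most $Q$ blocks.}
\medskip

It suffices to show that $\nu_t$ has at most $3C(K+1)^2$ $r$-edges. If $H_r$ is
a permutation stratum, then no step increases the number of $r$-edges, so this
number is at most $K$.

Let $H_r$ be exponential. Among the subsegments of the run without illegal
$r$-turns, take one, $[y,z]$, with the greatest number $k$ of $r$-edges. We may
assume that it begins and ends with $r$-edges. By Lemma~\ref{blocks}(3), the
segment $[\tf^ey,\tf^ez]$ has no illegal $r$-turns and has at least $2k$
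$r$-edges. By Lemma~\ref{bcc}(2), at most $2C(K+1)$ of its edges lie outside
the run. Hence $2k-2C(K+1)\leqslant k$, that is, $k\leqslant2C(K+1)$.

By Lemma~\ref{bcc}(2) again, $[y_t,\tf y_t]$ is a subsegment of the run
followed by at most $C+K$ edges. By Claim~1, it has at most
$w(y_t)\leqslant K$ illegal $r$-turns. So it has at most
$(K+1)k+C+K\leqslant3C(K+1)^2$ $r$-edges.

\medskip
{\bf Claim 3.} {\it Every block canceled in a step has length at most $K_1$.}
\medskip

If $\tau_1$ is an $r$-edge, then the canceled blocks have length at most $L$.
Let $\tau_1$ be a connector. The only possible cancelation is
$[f(\tau_1)]=\bar\tau_m$. Suppose that it occurs, and put $y=y_t$,
$y'=y_{t+1}$. Since $[y,\tf y]$ starts with the next edge of the run, the union
$[x_0,y]\cup[y,\tf y]$ is a segment. It contains $y'$ and $\tf y'$, and the
distance from $\tf y$ to $[x_0,\tf y']$ equals $l(\tau_m)$. On the other hand,
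$y\in[x_0,y']$. By Lemma~\ref{bcc}(1), $\tf y$ is within $C$ of
$[\tf x_0,\tf y']$, and hence within $C+K$ of $[x_0,\tf y']$. Thus
$l(\tau_m)\leqslant C+K\leqslant K_1$.

\medskip
Call a connector $b$ {\it small} if $l([f^j(b)])\leqslant K_1$ for some
$j\geqslant0$, and {\it large} otherwise. If $b$ is large, then so is $[f(b)]$.
By Claim~3, large connectors are never canceled. The {\it mask} of $\nu_t$ is
the word obtained from $\nu_t$ by replacing each large connector by the
symbol~$*$. Call step $t$ {\it special} if it has a merger or if $\nu_{t+1}$
has no $r$-edges.

\medskip
{\bf Claim 4.} {\it The mask of $\nu_t$ determines whether step $t$ is special.
If the step is not special, the mask of $\nu_t$ determines the mask of
$\nu_{t+1}$.}
\medskip

The mask of $\tau_1$ determines the mask of $[f(\tau_1)]$. Only unmasked blocks
can cancel, so the mask determines the result of the first stage. From this
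result one sees whether two connectors are adjacent and whether an $r$-edge is
left.

\medskip
{\bf Claim 5.} {\it If $t<\ell$ and no step before step $t$ is special, then
the mask of $\nu_t$ has length at most $Q\,U(K_1)$.}
\medskip

No merger has occurred, so each connector of $\nu_t$ has the form $[f^i(b)]$,
where $b$ is a connector of $\nu_0$ or of the image of an $r$-edge. In
particular $l(b)\leqslant K_1$. If $[f^i(b)]$ is small, then its length is at
most $U(K_1)$ by Proposition~\ref{orbit}. Now apply Claim~2.

\medskip
Masks are words in the $2e$ oriented edges and the symbol $*$. So at most $M$
masks satisfy the bound of Claim~5. We can now finish the proof.

\medskip
{\it Case 1. There is a special step.} Let step $t$ be the first one. The masks
of $\nu_0,\dots,\nu_t$ are pairwise distinct. Indeed, if $\nu_s$ and $\nu_{s'}$
had the same mask with $s<s'\leqslant t$, then by Claim~4 the earlier step
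$t-(s'-s)$ would be special. Hence $t+1\leqslant M$, and (\ref{grow}) gives
$D\leqslant KL^{t+1}\leqslant R(K)$ on $[x_0,y_{t+1}]$. If $y_{t+1}$ lies
beyond $x_N$, we take $i=N$. Otherwise we take $x_i=y_{t+1}$. Either this
vertex has height less than $r$, or it is prepared and has smaller weight than
$x_0$ by Claim~1.

\medskip
{\it Case 2. There is no special step.} Then $y_\ell$ has height $r$, so it is
$x_N$ or lies beyond $x_N$. In the latter case $y_\ell\in[x_N,\tf x_N]$ by
Lemma~\ref{follow}. By (\ref{grow}), $l(\nu_\ell)\leqslant LK\leqslant K_1$, so
$\nu_\ell$ has no large connector. But a large connector in $\nu_t$ gives one
in $\nu_{t+1}$, since it is either kept or replaced by its image. Thus no
$\nu_t$ has a large connector, and Claim~5 gives
$l(\nu_t)\leqslant Q\,U(K_1)$ for all $t<\ell$. By (\ref{grow}), we have
$D\leqslant LQ\,U(K_1)\leqslant R(K)$ on the whole run, and we take $i=N$.
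\end{proof}

\section{Proofs of the main theorems}\label{s:end}

Write $R^{\circ k}$ for the $k$-fold iterate of the increasing function $R$,
and put
\begin{equation}\label{eqB}
S(K)=R^{\circ(LK+1)}(LK),\qquad B(K)=S^{\circ e}(K+C+2L+2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{convex}]
Consider a $K$-run. Apply Lemma~\ref{prepare}. Then, as long as the run has not
ended and the height has not dropped, apply Proposition~\ref{key} to the
remaining part of the run. The initial weight is at most $LK$, so we apply the
proposition at most $LK+1$ times. Hence $D\leqslant S(K)$ up to the end of the
run or up to a vertex of smaller height. In the latter case the remaining part
is an $S(K)$-run. There are at most $e$ strata, so $D\leqslant S^{\circ e}(K)$
on every $K$-run. Lemma~\ref{reduce} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The algorithm has three steps.

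\medskip
{\it Step 1.} Construct $f$, $v$ and $\iota$ by Theorem~\ref{rtt}, and
subdivide $f$ as in Section~\ref{s:rtt}. Find a reduced path $\mu_0$ from $v$
to $f(v)$ such that
$$\iota(\varphi(w))=[\mu_0\,f(\iota(w))\,\bar\mu_0]\qquad
\text{for all } w\in F_n.$$
Any path from $v$ to $f(v)$ satisfies this up to an inner automorphism of
$\pi_1(\Gamma,v)$. We correct it by the conjugating element, which is read off
from the images of a basis. Now $\iota(\Fix(\varphi))$ consists of the reduced
loops $\gamma$ at $v$ with
\begin{equation}\label{fixed}
[\bar\gamma\,\mu_0f(\gamma)]=\mu_0.
\end{equation}
Compute $B=B(K)$ for $K=l(\mu_0)+1$.

\medskip
{\it Step 2.} Construct the following finite graph. Its vertices are the
reduced paths $\mu$ in $\Gamma$, possibly trivial, which have length at most
$B$ and go from some vertex $u$ to $f(u)$. For each edge $E$ starting at $u$,
join $\mu$ to $[\bar E\mu f(E)]$ by an edge labeled $E$, provided that the
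latter path also has length at most $B$. The inverse of this edge is the one
labeled $\bar E$. Let $\Delta$ be the component of $\mu_0$.

\medskip
{\it Step 3.} Choose a maximal tree in $\Delta$ and form the corresponding
basis of $\pi_1(\Delta,\mu_0)$. Output the images under $\iota^{-1}$ of the
labels of these loops.

\medskip
We check that the output is a basis of $\Fix(\varphi)$. The labels define an
immersion $\Delta\to\Gamma$, so $\pi_1(\Delta,\mu_0)$ embeds in
$\pi_1(\Gamma,v)$. A path in $\Delta$ which starts at $\mu_0$ and has label
$\gamma$ ends at $[\bar\gamma\mu_0f(\gamma)]$. Hence the label of every loop at
$\mu_0$ satisfies (\ref{fixed}).

Conversely, let $\gamma$ be a reduced loop at $v$ satisfying (\ref{fixed}).
Lift it to a segment $[p,q]$ in $T$, and choose the lift $\tf$ for which
$\mu(p)=\mu_0$. By (\ref{move}) we have $\mu(q)=\mu_0$. By
Theorem~\ref{convex}, $l(\mu(x))\leqslant B$ for all vertices $x$ of $[p,q]$.
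So these paths $\mu(x)$ are the consecutive vertices of a loop in $\Delta$ with
label $\gamma$. Thus the image of $\pi_1(\Delta,\mu_0)$ is exactly
$\iota(\Fix(\varphi))$.

Finally, the graph in Step~2 has at most $(e+1)(2e+1)^B$ vertices. After
Theorem~\ref{rtt} has been applied, the running time is polynomial in this
number and in the size of $\varphi$, $f$, $\iota$ and $\iota^{-1}$, where
$\iota^{-1}$ is found from $\iota$ by folding. Since $B$ is given by
(\ref{eqU}), (\ref{eqR}) and (\ref{eqB}), the algorithm is efficient.
\end{proof}

\end{document}
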